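\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Fundamental circuits, greedy bases and pure order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Klee and Samper strengthened Stanley's conjecture on matroid $h$-vectors by prescribing the number of monomials of each degree and support in the order ideal. They proved the stronger statement in rank at most four with the help of a computer. We give a short proof of their theorem by hand. The order ideal is defined by one formula, in which a greedy basis decides which variables may be repeated.}
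\end{abstract}

\section{Introduction}
The independence complex of a matroid is Cohen--Macaulay, so its $h$-vector counts the monomials of each degree in some order ideal. Stanley \cite{Stanley} predicted that this order ideal can be chosen with all its maximal monomials in the same degree.

\begin{conj}\label{stanley}{\bf (Stanley, 1977)} Every matroid $h$-vector is a pure $O$-sequence.
\end{conj}

Merino \cite{Merino} settled the cographic case, Oh \cite{Oh-cotransversal} the cotransversal case, and Merino et al.\ \cite{Paving} the paving case. Rank three is due to H\`a, Stokes and Zanello \cite{HSZ}, with a second proof by De Loera, Kemper and Klee \cite{DKK}. Klee and Samper \cite{KS} reached rank four by proving a finer statement, recalled below as Conjecture \ref{ks}. They reduce it to matroids with at most eight elements, design an algorithm with several dozen branches, and test its output by computer on $9085$ cases drawn from a catalogue of matroids.

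Oh \cite{Oh-relaxed} recently recovered Conjecture \ref{stanley} in rank at most four from a general theory of relaxed coparking functions, which extends work of Corry et al.\ \cite{Cycle}. In that theory purity comes from a burning algorithm, and the $h$-vector comes from a deletion--contraction identity. One must then supply compatible order ideals for certain minors, which in rank four have corank two or rank one.

In this paper we prove Conjecture \ref{ks} in rank at most four directly (Theorem \ref{main}). Fix a basis $B$. To each independent set $I$ disjoint from $B$ we attach a degree bound and a subset $A(I)\subseteq I$, chosen greedily. We take all monomials with support $I$ that obey the bound and repeat only variables of $A(I)$. The count is then correct except for some two-element sets $I$, where one or two monomials must be dropped. A single lemma on the greedy choice takes the place of the case analysis. We need no reduction to small matroids, no computation and no deletion--contraction recursion.

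Several ingredients come from the works above. The decomposition \eqref{decomp} and the idea of sorting elements by the size of their fundamental circuits are from \cite{KS}, and our choice for the exceptional two-element sets is the one made by the algorithm there. Elements lying in only one circuit of a given family are central to \cite{Cycle, Oh-relaxed}, and the rank four argument of \cite{Oh-relaxed} also counts loops in small minors. What we add is the greedy set $A(I)$, Lemma \ref{greedy}, and the resulting formula \eqref{formula}.

\section{Preliminaries}
We use the basic language of matroids as in \cite{Oxley}, and abbreviate $X\cup\{e\}$ and $X-\{e\}$ to $X+e$ and $X-e$. The closure operator is written $\cl$. It has the \emph{exchange property}: if $e\in\cl(X+f)-\cl(X)$, then $f\in\cl(X+e)$. The \emph{corank} of a matroid is its number of elements minus its rank.

The \emph{$h$-vector} of a rank $d$ matroid $\Delta$ is defined by
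\[
h(\Delta,t)=\sum_{j=0}^d h_j(\Delta)t^j:=\sum_{X\text{ independent}}t^{|X|}(1-t)^{d-|X|}.
\]
This polynomial is unchanged when a loop or a coloop is deleted. For the uniform matroid of rank $r$ and corank $a$, the binomial theorem shows that it agrees with $(1-t)^{-a}$ up to degree $r$. In that case, for $j\le r$, the entry $h_j$ is the number of monomials of degree $j$ in $a$ variables.

An \emph{order ideal} is a finite nonempty set of monomials closed under taking divisors. It is \emph{pure} when its maximal members share one degree. Counting the monomials of a pure order ideal by degree gives a \emph{pure $O$-sequence}. Our variables $x_e$ are indexed by matroid elements, and $x^I:=\prod_{e\in I}x_e$. The \emph{support} of a monomial $m$ is $\operatorname{supp}(m):=\{e : x_e \text{ divides } m\}$.

\section{Fundamental circuits of based matroids}
A \emph{based matroid} $(\Delta,B,<)$ consists of a matroid $\Delta$ on a set $E$, a basis $B$, and a total order on $E-B$. Isomorphisms are required to respect the basis and the order. Call $I$ \emph{admissible} if it is independent and disjoint from $B$. For such $I$ put $\Gamma_I:=(\Delta/I)|_B$. If $\Delta$ has rank $d$, then $\Gamma_I$ has rank $d-|I|$.

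\begin{conj}\label{ks}{\bf (Klee--Samper \cite{KS})} One can assign a pure order ideal $\FF(\Delta,B,<)$ to every based matroid of rank $d$ in such a way that:
\begin{enumerate}
\item its variables are indexed by $E-B$;
\item each of its monomials has admissible support;
\item for admissible $I$, the number of its monomials with support $I$ and degree $|I|+j$ is $h_j(\Gamma_I)$;
\item for admissible $I$, its monomials with support contained in $I$ form $\FF(\Delta|_{B\cup I},B,<)$;
\item an isomorphism of based matroids carries one order ideal to the other by renaming variables.
\end{enumerate}
\end{conj}

By condition 2, the variable of a loop occurs in no monomial. Grouping the independent sets $X$ of $\Delta$ according to $I=X-B$ gives
\begin{equation}\label{decomp}
h(\Delta,t)=\sum_{I\text{ admissible}}t^{|I|}\,h(\Gamma_I,t),
\end{equation}
so Conjecture \ref{ks} implies Conjecture \ref{stanley} in the same rank.

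Fix a based matroid. For $e\in E$ let $C(e)$ be the smallest subset of $B$ that spans $e$. Thus $C(e)=\{e\}$ if $e\in B$, and otherwise $C(e)+e$ is the fundamental circuit of $e$. The set $C(X):=\bigcup_{e\in X}C(e)$ is the smallest subset of $B$ that spans $X$, and therefore
\begin{equation}\label{span}
e\in\cl(X)\quad\Longrightarrow\quad C(e)\subseteq C(X).
\end{equation}
For admissible $I$ let $K(I):=B\cap\cl(I)$, and let $N_I$ be $\Gamma_I$ with its loops and coloops deleted.

\begin{lem}\label{core} The matroid $N_I$ has rank $|C(I)|-|I|$ and corank $|I|-|K(I)|$.
\end{lem}
\begin{proof} The loops of $\Gamma_I$ are the elements of $K(I)$. An element $b$ is a coloop exactly when $(B-b)\cup I$ fails to span $\Delta$. This means that $I\subseteq\cl(B-b)$, that is, $b\notin C(I)$. Hence $N_I$ has $|C(I)|-|K(I)|$ elements and rank $(d-|I|)-(d-|C(I)|)$.
\end{proof}

We now choose the variables that may be repeated in a monomial with support $I$.

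\begin{defi} Let $I$ be admissible. An element $e\in I$ is \emph{exposed} in $I$ if $C(e)\not\subseteq C(I-e)$. Order $I$ by putting the unexposed elements before the exposed ones, sorting each group by increasing $|C(e)|$, and breaking ties with $<$. Denote this order by $<_I$, and set
\[
A(I):=\bigl\{e\in I \;:\; e\notin\cl\bigl(K(I)\cup\{f\in I: f<_I e\}\bigr)\bigr\}.
\]
\end{defi}

In other words, $A(I)$ is what the greedy algorithm adds to $K(I)$ to obtain a basis of $\cl(I)$. So $|A(I)|=|I|-|K(I)|$ is the corank of $N_I$. A matroid without loops or coloops has positive corank exactly when it has positive rank, and thus
\begin{equation}\label{nonempty}
A(I)\neq\emptyset\quad\Longleftrightarrow\quad |C(I)|>|I|.
\end{equation}

\begin{lem}\label{greedy} Let $I$ be admissible with $|I|\le 3$, let $z\in I$, and put $J=I-z$. Then $A(I)-z\subseteq A(J)$, with equality if $z$ is exposed in $I$.
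\end{lem}
\begin{proof} Note that $K(J)\subseteq K(I)$. Given $e\in J-A(J)$, we show that $e\notin A(I)$. This is clear if $e\in\cl(K(J))$. Otherwise $J=\{e,f\}$ with $f<_Je$ and $e\in\cl(K(J)+f)$. The set $K(J)$ is nonempty because $J$ is independent, and it does not span the rank two flat $\cl(J)$. So $K(J)$ consists of one element $b$. By exchange $f\in\cl\{b,e\}$, and \eqref{span} shows that $C(e)$ and $C(f)$ differ at most in $b$. It follows that $e$ and $f$ are ordered in the same way in every admissible set containing both. Indeed, if $C(e)=C(f)$, then neither is exposed and $<$ decides. If not, the element with the smaller set is unexposed and comes first. Hence $f<_Ie$ and $e\notin A(I)$.

Now let $z$ be exposed, and pick $b\in C(z)-C(J)$. If $K(I)=K(J)$, then $|A(I)|=|A(J)|+1$ and the inclusion is an equality. Otherwise, any $b'\in K(I)-K(J)$ satisfies $z\in\cl(J+b')$ by exchange, and \eqref{span} forces $b'=b$. Then $|A(I)|=|A(J)|$, so it suffices to show that $z\notin A(I)$. Since $b\in\cl(I)$, there is a circuit $Z+b$ with $Z\subseteq I$. We have $z\in Z$ because $b\notin C(J)$. For $f\in Z-z$, \eqref{span} and $b\in C(z)$ give
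\[
C(f)\subseteq C(Z-f)+b\subseteq C(I-f).
\]
So every such $f$ is unexposed and precedes $z$. As $z\in\cl((Z-z)+b)$, we get $z\notin A(I)$.
\end{proof}

\section{Stanley's conjecture for matroids of rank at most 4}
From here on $d\le4$.

\subsection{Exceptional pairs}
Call an admissible set $I$ \emph{exceptional} if $N_I$ is not uniform. A matroid without loops or coloops is uniform if its rank or corank is at most one. So for exceptional $I$ the matroid $N_I$ has rank two and four elements, and equals $\Gamma_I$. By Lemma \ref{core},
\[
|C(I)|=4,\qquad |I|=2,\qquad A(I)=I.
\]
No three elements of $\Gamma_I$ are parallel, since the fourth would be a coloop. Thus $\Gamma_I$ has $p\in\{1,2\}$ disjoint parallel pairs and $6-p$ bases, and its $h$-vector is $(1,2,3-p)$.

\begin{defi}\label{forbidden} For each exceptional set $I=\{e,f\}$ we declare $p$ monomials \emph{forbidden}.
\begin{enumerate}
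\item If $p=2$, they are $x_e^3x_f$ and $x_ex_f^3$.
\item If $p=1$, it is $x_e^3x_f$ when the parallel pair is $C(e)$, it is $x_ex_f^3$ when the parallel pair is $C(f)$, and it is $x_e^2x_f^2$ otherwise.
\end{enumerate}
\end{defi}
The second rule is unambiguous because $|C(e)\cup C(f)|=4$.

\begin{lem}\label{pairs} Let $I=\{e,f\}$ be admissible with $|C(I)|=4$. The monomial $x_e^3x_f$ is forbidden if $|C(e)|=2$, and is not forbidden if $|C(e)|=3$.
\end{lem}
\begin{proof} In both cases $C(f)\not\subseteq C(e)$, so the circuit $C(e)+e$ does not span $f$ and remains a circuit in $\Delta/f$. Hence $C(e)$ is a circuit of $\Gamma_I$, and so of the rank two matroid $N_I$. If $|C(e)|=2$, then $C(e)$ is a parallel pair, $I$ is exceptional, and either rule forbids $x_e^3x_f$. If $|C(e)|=3$, then $C(e)$ is not a parallel pair and $N_I$ is not a union of two parallel pairs, so neither rule forbids it.
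\end{proof}

\subsection{The order ideal}
Define $\FF=\FF(\Delta,B,<)$ to be the set of monomials
\begin{equation}\label{formula}
x^Im,\qquad I\text{ admissible},\quad \operatorname{supp}(m)\subseteq A(I),\quad \deg(x^Im)\le|C(I)|,
\end{equation}
that are not forbidden. When $d\le3$ nothing is forbidden.

\begin{teo}\label{main} For $d\le4$, the set $\FF(\Delta,B,<)$ is a pure order ideal and satisfies conditions 1--5. Hence Conjectures \ref{ks} and \ref{stanley} hold in rank at most four.
\end{teo}
\begin{proof} {\bf The five conditions.} Conditions 1, 2 and 5 are built into the definition. Condition 4 holds because the monomials with support $I$ are defined in terms of $(\Delta|_{B\cup I},B,<)$ alone. For condition 3, suppose first that $N_I$ is uniform. Then $m$ ranges over all monomials of degree at most the rank of $N_I$, in as many variables as the corank of $N_I$. These are counted by $h(N_I,t)=h(\Gamma_I,t)$. If $I$ is exceptional, the counts are $(1,2,3-p)$, again as required.

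\medskip\noindent{\bf Divisors.} The set $\FF$ contains $x^J$ for every admissible $J$, since $|J|\le|C(J)|$. Let $w=x^Im\in\FF$ and $z\in I$. We show that $w/x_z\in\FF$. It has degree at most three, so it is not forbidden. The claim is then clear if $m=1$ or if $x_z$ divides $m$. Otherwise $|I|\le3$ and $w/x_z=x^Jm$ with $J=I-z$. Lemma \ref{greedy} gives
\[
\emptyset\ne\operatorname{supp}(m)\subseteq A(I)-z\subseteq A(J),
\]
so only the degree bound is in question. By \eqref{nonempty} we have $|C(J)|\ge|J|+1$, which suffices if $\deg m=1$. As $|I|\ge2$ and $\deg w\le4$, the only other possibility is $J=\{e\}$ and $w=x_e^3x_z$. Here $|C(I)|=4$ and $|C(e)|\ge2$. Since $w$ is not forbidden, Lemma \ref{pairs} gives $|C(e)|\ge3$, as needed.

\medskip\noindent{\bf Purity.} Every monomial of $\FF$ has degree at most $c:=|C(E-B)|\le4$. Let $w=x^Im\in\FF$ have degree less than $c$. We find a proper multiple of $w$ in $\FF$.

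Suppose that $\deg w<|C(I)|$. Then $A(I)\ne\emptyset$ by \eqref{nonempty}, and $wx_e$ has the form \eqref{formula} for every $e\in A(I)$. If one of these multiples is forbidden, then $I$ is exceptional, and we may write $A(I)=I=\{e,f\}$ and $w=x_e^2x_f$. Definition \ref{forbidden} never forbids both $x_e^3x_f$ and $x_e^2x_f^2$, so one of them lies in $\FF$.

Suppose that $\deg w=|C(I)|$. As this is less than $c$, some $z\in E-B$ has $C(z)\not\subseteq C(I)$. By \eqref{span} the set $I+z$ is admissible. The element $z$ is exposed in it, and $\deg(wx_z)\le|C(I+z)|$. If $m\ne1$, then $|I|\le2$, and Lemma \ref{greedy} gives $A(I)\subseteq A(I+z)$. So in every case $wx_z=x^{I+z}m$ has the form \eqref{formula}. Since $x_z$ has exponent one, $wx_z$ could be forbidden only if $w=x_e^3$ for some $e$. But then $|C(e)|=\deg w=3$, and Lemma \ref{pairs} shows that it is not forbidden. Thus $wx_z\in\FF$.
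\end{proof}

We close with two examples. The first recovers an order ideal displayed in \cite{KS}, and the second shows why exposed elements are placed last.

\begin{ex} Let $\Delta$ be the dual of the Fano matroid, with circuits $1237$, $1256$, $1346$, $1457$, $2345$, $2467$ and $3567$. Take $B=\{1,2,3,4\}$ and $5<6<7$. In the table, $e$ and $f$ are distinct elements of $\{5,6,7\}$. Each pair $\{e,f\}$ is exceptional with $p=1$, and $x_e^2x_f^2$ is forbidden.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$I$ & $|C(I)|$ & $K(I)$ & $A(I)$ & Monomials\\ \hline
$\emptyset$ & $0$ & $\emptyset$ & $\emptyset$ & $1$\\ \hline
$\{e\}$ & $3$ & $\emptyset$ & $\{e\}$ & $x_e,\ x_e^2,\ x_e^3$\\ \hline
$\{e,f\}$ & $4$ & $\emptyset$ & $\{e,f\}$ & $x_ex_f,\ x_e^2x_f,\ x_ex_f^2,\ x_e^3x_f,\ x_ex_f^3$\\ \hline
$\{5,6,7\}$ & $4$ & $\{3\}$ & $\{5,6\}$ & $x_5x_6x_7,\ x_5^2x_6x_7,\ x_5x_6^2x_7$\\ \hline
\end{tabular}
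\end{center}
Counting by degree gives the $h$-vector $(1,3,6,10,8)$.
\end{ex}

\begin{ex} Let $B=\{1,2,3,4\}$ be the standard basis of $\mathbb{Q}^4$, and let $5<6<7$ be the vectors $(0,1,1,1)$, $(1,1,1,0)$ and $(2,1,1,0)$. Then $x_6^2x_7\in\FF$ and $|C(\{6,7\})|=3$, so purity requires $x_5x_6^2x_7\in\FF$. For $I=\{5,6,7\}$ we have $K(I)=\{1,4\}$, and $A(I)$ consists of the first element of $I$. The three sets $C(e)$ have equal size, so sorting by size and $<$ alone would select $5$. Because $5$ is the only exposed element, it comes last and $A(I)=\{6\}$.
\end{ex}

\end{document}
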